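\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wk}{\mathrm{weak}}

\begin{document}

\title[Convolution operators on tent spaces]{The possible ranges of tent space and vector-valued bounds for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all sets of exponents $(q,r)\in(1,\infty)^2$, boundary points included, that occur as the exact range of boundedness of a convolution operator on the tent spaces $T^q_r$, or equivalently on $L^q(\ell^r)$. Every range allowed by interpolation, duality and the theorems of Marcinkiewicz--Zygmund and Herz--Rivi\`ere is attained, provided it is an $F_\sigma$ set, and by a kernel bounded by $(1+|x|)^{-n}$. In particular, boundedness on all $L^p$, $1<p<\infty$, forces boundedness on $T^q_r$, on $L^q(\ell^r)$ or on the corresponding Wiener amalgam space exactly when $\frac{2q}{q+1}<r<2q$. Up to its endpoints, this range is optimal even for operators of weak type $(1,1)$.
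\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $1<q,r<\infty$. The tent space $T^q_r$ of Coifman, Meyer and Stein \cite{CMS} is normed by $\|F\|_{T^q_r}=\|\cA_r(F)\|_{L^q(\R^n)}$, where $F$ is measurable on $\R^{n+1}_+$ and
\[
\cA_r(F)(x):=\left(\int_0^\infty\int_{B(x,t)}|F(y,t)|^r\,\frac{dy\,dt}{t^{n+1}}\right)^{\frac1r}.
\]
An operator $T$ on $\R^n$ acts on such functions by $TF(x,t)=T(F(\cdot,t))(x)$. For which $(q,r)$ is this action bounded?

The question was studied by Auscher and Prisuelos-Arribas \cite{AP}. They pointed out that the usual argument, which combines a change of aperture with the off-diagonal estimate
\begin{equation}\label{eq:off}
\|Tf\|_{L^2(B)}\lesssim 2^{-j\gamma}\|f\|_{L^2},\qquad \operatorname{supp}f\subset 2^{j+1}B\setminus 2^jB,\quad j\ge2,
\end{equation}
yields nothing for $\gamma\le n/2$, and that a general criterion was missing in this regime. A kernel of size $|x-y|^{-n}$ gives precisely $\gamma=n/2$. Using Rubio de Francia extrapolation instead, they showed, among other things, that Calder\'on--Zygmund operators are bounded on every $T^q_r$. Martell and Portal \cite{MP} later proved that weighted bounds for Muckenhoupt weights always suffice, and that weighted bounds in a limited range $(p_-,p_+)$ give the square $p_-<q,r<p_+$. Weights are not necessary, however: a translation is an isometry of every tent space. It remained to understand what happens without them, and in particular how much follows from $L^p$ bounds alone.

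We answer this completely for operators that commute with translations. An elementary argument shows that for them the tent space estimate is equivalent to
\begin{equation}\label{eq:vv}
\Big\|\Big(\sum_j|Tf_j|^r\Big)^{\frac1r}\Big\|_{L^q}\le C\Big\|\Big(\sum_j|f_j|^r\Big)^{\frac1r}\Big\|_{L^q},
\end{equation}
although conical and vertical functionals have inequivalent norms \cite{AHM}. We are thus facing a basic question about Fourier multipliers: what can the set of exponents in \eqref{eq:vv} be?

Four general rules are classical. The first two are interpolation \cite{BP} and duality. The third is the theorem of Marcinkiewicz and Zygmund \cite{MZ}, completed by Herz \cite{Herz}: an $L^q$ bound implies \eqref{eq:vv} for $r$ between $2$ and $q$. The fourth is the theorem of Herz and Rivi\`ere \cite{HR}: for a convolution operator, \eqref{eq:vv} implies an $L^r$ bound. We refer to \cite{RT} for weak type versions and to \cite{CS} for related necessary conditions on families of dilates. As for sharpness, the case of arbitrary operators bounded on a \emph{single} Lebesgue space is settled in \cite{GM,DJ}. Multipliers with a prescribed range of \emph{scalar} bounds are constructed in \cite{Price,CF}, and this corresponds to the diagonal $q=r$. We know of no earlier description of the two-parameter range, nor of the optimal range for multipliers bounded on all $L^p$.

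Our main theorem says that there is no fifth rule. Every $F_\sigma$ set of exponents that respects these four is the exact range of some convolution operator. The kernel can be taken bounded by $(1+|x|)^{-n}$, so the critical decay $\gamma=n/2$ in \eqref{eq:off} gives no additional estimate.

The difficulty lies in translation invariance. To violate \eqref{eq:vv} for large $r$, one wants functions $f_j$ with a common support whose images are disjoint and fill a much larger set. But the $f_j$ can then be translated so that their images pile up, and this tends to destroy the $L^p$ bounds for large $p$. Our basic example has $m$ martingale differences on a $k$-adic filtration. Each one is convolved with a Gauss sum kernel in its own digit and then moved to its own coset. The scalar norms depend only on the \emph{larger} of $m$ and $k$, whereas in the vector-valued norms the two effects \emph{multiply}. Together with a second, random, family, these examples realize every admissible supporting line.

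\section{Main results}

By a multiplier we mean a bounded operator on $L^2(\R^n)$ that commutes with translations. We call it bounded on a function space if the norm inequality holds for the square integrable elements of that space (for $T^q_r$, the elements of $T^q_r\cap T^2_2$). Throughout, exponents are encoded by
\[
z=(u,v)=\Big(\frac1q-\frac12,\ \frac1r-\frac12\Big)\in Q:=\Big(-\frac12,\frac12\Big)^2 .
\]
We write $\|T\|_z\in[0,\infty]$ for the best constant in \eqref{eq:vv} over finite families, and $\|T\|_\wk$ for the norm from $L^1$ to $L^{1,\infty}$. The \emph{range} of $T$ is
\[
\cR(T):=\{z\in Q:\ T\text{ is bounded on }T^q_r\}.
\]
We shall also use the slice-spaces $(E^q_r)_t$ of \cite{AM,AP}, with norm
\[
\|f\|_{(E^q_r)_t}:=\left(\int_{\R^n}\Big(\frac1{|B(x,t)|}\int_{B(x,t)}|f|^r\Big)^{\frac qr}dx\right)^{\frac1q}.
\]
For each $t>0$ this is an equivalent norm on the Wiener amalgam space $W^q_r$, defined by
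\[
\|f\|_{W^q_r}:=\Big(\sum_{j\in\Z^n}\|f\|^q_{L^r(j+[0,1)^n)}\Big)^{\frac1q}.
\]

\begin{theorem}\label{thm:equiv}
For every multiplier $T$ and every $z\in Q$,
\[
\sup_{t>0}\|T\|_{(E^q_r)_t\to(E^q_r)_t}\le\|T\|_z=\|T\|_{T^q_r\to T^q_r}.
\]
In particular, $T$ is bounded on $T^q_2$ if and only if it is bounded on $L^q(\R^n)$.
\end{theorem}

Let $I\subset(-\frac12,\frac12)$ be a nonempty interval with $I=-I$. It may be open, closed, or equal to $\{0\}$. Consider the parallelogram
\[
\cP_I:=\{(u,v):\ u\in I,\ 2v-u\in I\}.
\]
We say that $R\subset Q$ is \emph{admissible} if it is a convex $F_\sigma$ set, $R=-R$, and
\[
\cP_I\subset R\subset I\times I
\]
for some such $I$. Note that then $I=\{u:(u,u)\in R\}$.

\begin{theorem}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item[$(a)$] The range of every multiplier on $\R^n$ is admissible.
\item[$(b)$] Let $R$ be admissible. There is a continuous function $K$ with
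\[
|K(x)|\le(1+|x|)^{-n},\qquad x\in\R^n,
\]
such that $Tf=K*f$ is a multiplier and $\cR(T)=R$. Moreover, $T$ is bounded on $L^q(\R^n;\ell^r)$ if and only if $z\in R$, and the same is true for $W^q_r$.
\item[$(c)$] If $I=(-\frac12,\frac12)$ and $R$ is relatively closed in $Q$, then the operator in $(b)$ can be chosen of weak type $(1,1)$.
\end{enumerate}
\end{theorem}

Part $(a)$ restates the four classical rules. The new content is in $(b)$ and $(c)$. Since $\cP_I$ is admissible, $(a)$ and $(b)$ tell us exactly what scalar bounds imply.

\begin{corollary}\label{co:optimal}
Let $I$ be as above and $1<q,r<\infty$, and let $X$ be one of the spaces $T^q_r$, $L^q(\R^n;\ell^r)$, $W^q_r$. The following are equivalent.
\begin{enumerate}
\item[$(a)$] Every multiplier that is bounded on $L^p(\R^n)$ whenever $\frac1p-\frac12\in I$ is bounded on $X$.
\item[$(b)$] Both $\frac1q-\frac12$ and $\frac2r-\frac1q-\frac12$ belong to $I$.
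\end{enumerate}
For multipliers bounded on all $L^p(\R^n)$, $1<p<\infty$, the condition is $\frac{2q}{q+1}<r<2q$.
\end{corollary}

Taking for $R$ the closure in $Q$ of the largest parallelogram, we obtain the following.

\begin{corollary}\label{co:weak}
There is a convolution operator with kernel bounded by $(1+|x|)^{-n}$, of weak type $(1,1)$ and bounded on $L^p(\R^n)$ for all $1<p<\infty$, which is bounded on $T^q_r$, on $L^q(\R^n;\ell^r)$ or on $W^q_r$ precisely when $\frac{2q}{q+1}\le r\le 2q$. For instance, it is unbounded on $L^2(\R^n;\ell^r)$ for every $r>4$.
\end{corollary}

\section{Vector-valued inequalities}

Let $T$ be a multiplier with $\|T\|_z<\infty$ and let $\Omega$ be a $\sigma$-finite measure space. With $T$ acting in the first variable, we have
\begin{equation}\label{eq:ext}
\|TG\|_{L^q(\R^n;L^r(\Omega))}\le\|T\|_z\|G\|_{L^q(\R^n;L^r(\Omega))},\qquad G\in L^2(\R^n\times\Omega).
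\end{equation}
Indeed, for a finite sum $G=\sum f_j\otimes\one_{\Omega_j}$ with disjoint $\Omega_j$ of finite measure, this is \eqref{eq:vv} for the functions $|\Omega_j|^{1/r}f_j$. Such sums are dense in $L^2\cap L^q(L^r)$, and Fatou's lemma gives the general case.

\subsection{Proof of Theorem \ref{thm:equiv}}
We view tent spaces inside vector-valued Lebesgue spaces, an idea used systematically in \cite{HTV}. We need an embedding that commutes with translations. Let $\Omega=B(0,1)\times(0,\infty)$ with measure $dh\,dt/t$, and set $G_F(x,h,t)=F(x+th,t)$. Then
\[
\cA_r(F)(x)=\|G_F(x,\cdot)\|_{L^r(\Omega)}\qquad\text{and}\qquad TG_F=G_{TF}.
\]
Hence \eqref{eq:ext} gives $\|T\|_{T^q_r\to T^q_r}\le\|T\|_z$. The bound on $(E^q_r)_t$ follows in the same way, using $f(x+th)$ with $t$ fixed.

For the reverse inequality, take $f_1,\dots,f_d\in C_c(\R^n)$ and put
\[
F_\varepsilon(x,t)=\sum_{j=1}^df_j(x)\one_{[\varepsilon e^{-j},\,\varepsilon e^{1-j})}(t).
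\]
As $\varepsilon\to0$, the functions $\cA_r(F_\varepsilon)^r$ are supported in a fixed ball and converge uniformly to $|B(0,1)|\sum_j|f_j|^r$. Lebesgue's differentiation theorem, applied to truncations of $|Tf_j|^r$, gives
\[
\liminf_{\varepsilon\to0}\cA_r(TF_\varepsilon)^r\ge|B(0,1)|\sum_j|Tf_j|^r\quad\text{a.e.}
\]
By Fatou's lemma and density, $\|T\|_z\le\|T\|_{T^q_r\to T^q_r}$. The assertion about $T^q_2$ now follows from the Marcinkiewicz--Zygmund theorem, recalled in $(iii)$ below. \qed

\medskip

We record the four rules with their constants, because we shall also need them on finite groups. There $\|T\|_z$ and $\|T\|_\wk$ are defined using any Haar measure.

\begin{proposition}\label{prop:rules}
Let $T$ be a multiplier on $\R^n$ or a convolution operator on a finite abelian group.
\begin{enumerate}
\item[$(i)$] The function $z\mapsto\|T\|_z$ is logarithmically convex and lower semicontinuous on $Q$.
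\item[$(ii)$] $\|T\|_{-z}=\|T\|_z$.
\item[$(iii)$] $\|T\|_{(u,0)}=\|T\|_{(u,u)}=\|T\|_{L^q\to L^q}\le\|T\|_{(u,v)}$.
\item[$(iv)$] $\|T\|_{(v,v)}\le\|T\|_{(u,v)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have
\[
\|T\|_z=\sup\frac{|\sum_j\int (Tf_j)g_j|}{\|(f_j)\|_{L^q(\ell^r)}\|(g_j)\|_{L^{q'}(\ell^{r'})}},
\]
the supremum being over nonzero finite families of simple functions. Each quotient is continuous in $z$, whence the semicontinuity. Convexity is the Riesz--Thorin theorem for mixed norms \cite{BP}. The transpose of $T$ is its conjugate by the reflection $x\mapsto-x$, which gives $(ii)$. The only nontrivial part of $(iii)$ is $\|T\|_{(u,0)}\le\|T\|_{L^q\to L^q}$. This is the theorem of \cite{MZ}, obtained by applying $T$ to a complex Gaussian combination of the $f_j$.

Item $(iv)$ is the theorem of \cite{HR}. On a finite group, apply \eqref{eq:vv} to the family of all translates of one function. On $\R^n$, the quantity $|B(0,t)|^{\frac1r-\frac1q}\|f\|_{(E^q_r)_t}$ tends to $\|f\|_{L^r}$ as $t\to\infty$ if $f$ has compact support. Its lower limit is therefore at least $\|f\|_{L^r}$ for every measurable $f$, and $(iv)$ follows from the slice-space bound in Theorem \ref{thm:equiv}.
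\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part $(a)$}
By Theorem \ref{thm:equiv}, $R=\cR(T)$ is the set where $\|T\|_z<\infty$. It contains $0$, and it is a symmetric convex $F_\sigma$ set by $(i)$ and $(ii)$. Let $I=\{u:(u,u)\in R\}$. Items $(iii)$ and $(iv)$ give $R\subset I\times I$. If $(u,v)\in\cP_I$, then $\rho=\max(|u|,|2v-u|)$ belongs to $I$, and $(u,v)$ is a convex combination of $\pm(\rho,\rho)$ and $\pm(\rho,0)$. These four points are in $R$ by $(iii)$. \qed

\section{Martingale inequalities}\label{sec:mart}

Write $\Z_L=\Z/L\Z$. Let $L$ be odd, $k\ge2$ a power of two, and $m\ge1$. We work on the group
\[
\mathbb G=\Z_L\times H,\qquad H=\Z_{k^m},
\]
which is cyclic because $L$ and $k$ are coprime. We give $\Z_L$ the counting measure and $H$ the uniform probability. Points of $\mathbb G$ are denoted by $(a,h)$, and $h=\sum_{l=1}^mh_lk^{l-1}$ is the expansion in base $k$.

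For $0\le l\le m$, let $\cF_l$ be the $\sigma$-algebra generated by $a,h_1,\dots,h_l$. The conditional expectation $E_l$ is the average over the subgroup $\{0\}\times k^lH$. Thus $E_l$ and $D_l:=E_l-E_{l-1}$ are convolution operators. All our examples have the form
\begin{equation}\label{eq:U}
U=\sum_{l=1}^mS_lD_l,\qquad S_lf(a,h)=\sum_{b\in\Z_L}\ \sum_{y\in k^{l-1}H}c_l(b,y)f(a-b,h-y).
\end{equation}
Set $\sigma=\max_l\sum_{b,y}|c_l(b,y)|$. Since convolutions commute, $(S_lD_lf)_l$ is a martingale difference sequence. In particular,
\begin{equation}\label{eq:trivial}
\|Uf\|_{L^2}^2=\sum_l\|S_lD_lf\|_{L^2}^2.
\end{equation}
We also have $\|U\|_z\le2m\sigma$ for all $z\in Q$, by the triangle inequality.

The first lemma rests on a form of Gundy's decomposition \cite{Gundy}.

\begin{lemma}\label{lem:weak}
Let $U$ be as in \eqref{eq:U}, $1<r<\infty$, and $B=\|U\|_{L^r\to L^r}$. Then
\[
\|U\|_{L^1(\ell^r)\to L^{1,\infty}(\ell^r)}\le C_r\big(L^{1/r'}B+\sigma\big).
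\]
Consequently, $\|U\|_z\le C_{q,r}(L^{1/r'}B+\sigma)$ for $1<q<r$.
\end{lemma}

\begin{proof}
We may assume $B>0$. Let $f:\mathbb G\to\ell^r$, $\varphi=\|f\|_{\ell^r}$, and $\lambda,\Lambda>0$. Let $\tau$ be the first $l\in\{0,\dots,m\}$ with $E_l\varphi>\Lambda$, and $\tau=\infty$ if there is none. With $f_l=f\one_{\{\tau=l\}}$, write $f=b+e+g$, where
\[
b=f_0+\sum_{l=1}^m(f_l-E_lf_l),\qquad e=\sum_{l=1}^mD_lf_l,\qquad g=f_\infty+\sum_{l=1}^mE_{l-1}f_l.
\]

The function $D_jb$ vanishes outside $\{\tau<j\}$. The projection $\Omega_j$ of this set to $H$ is invariant under $k^{j-1}H$, so $S_jD_jb$ vanishes outside $\Z_L\times\Omega_j$. Therefore
\[
|\{Ub\ne0\}|\le L\,|\{\tau<\infty\}|\le L\Lambda^{-1}\|\varphi\|_1.
\]
Next, $Ue=\sum_lS_lD_lf_l$, and so $\|Ue\|_{L^1(\ell^r)}\le2\sigma\|\varphi\|_1$.

To estimate $g$, put $w_l=E_{l-1}(\varphi\one_{\{\tau=l\}})$ and $w=\sum_{l=1}^mw_l$. For $1\le j\le m$,
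\[
E_{j-1}\sum_{l\ge j}w_l\le\one_{\{\tau\ge j\}}E_{j-1}\varphi\le\Lambda.
\]
As $w_l$ is $\cF_{l-1}$-measurable, summing successively over the largest index gives, for every integer $d\ge1$,
\[
\int w^d\le d!\sum_{l_1\le\dots\le l_d}\int w_{l_1}\cdots w_{l_d}\le d!\,\Lambda^{d-1}\int w\le d!\,\Lambda^{d-1}\|\varphi\|_1.
\]
For $d\ge r$ we have $w^r\le\Lambda^{r-1}w+\Lambda^{r-d}w^d$. Also $\|f_\infty\|_{\ell^r}\le\min(\varphi,\Lambda)$, because $E_m$ is the identity. Hence $\|g\|^r_{L^r(\ell^r)}\le C_r\Lambda^{r-1}\|\varphi\|_1$.

The three estimates give
\[
|\{\|Uf\|_{\ell^r}>\lambda\}|\le C_r\Big(\frac L\Lambda+\frac\sigma\lambda+\frac{B^r\Lambda^{r-1}}{\lambda^r}\Big)\|\varphi\|_1,
\]
and we choose $\Lambda=\lambda L^{1/r}/B$. The last assertion follows by Marcinkiewicz interpolation with the bound $B$ on $L^r(\ell^r)$.
\end{proof}

The second lemma uses the Burkholder--Rosenthal inequality \cite[Theorem 21.1]{Burk}: for scalar martingale differences $d_l$ and $2\le r<\infty$,
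\begin{equation}\label{eq:BR}
\int\Big|\sum_ld_l\Big|^r\le C_r\int\Big(\sum_lE_{l-1}|d_l|^2\Big)^{\frac r2}+C_r\int\sum_l|d_l|^r.
\end{equation}
It holds on $\mathbb G$ by summing over $a$. We lower the outer exponent with the stopping time argument of Lenglart \cite{Leng}.

\begin{lemma}\label{lem:BR}
Let $2\le r<\infty$ and $1<q<r$. Let $d_l=(d_{l,j})_j$, $1\le l\le m$, be $\ell^r$-valued martingale differences for $(\cF_l)$, and put
\[
\beta_l=\big\|\big((E_{l-1}|d_{l,j}|^2)^{1/2}\big)_j\big\|_{\ell^r}.
\]
Then
\[
\Big\|\sum_ld_l\Big\|_{L^q(\ell^r)}\le C_{q,r}\Big\|\Big(\sum_l\beta_l^2\Big)^{\frac12}+\sqrt k\,\Big(\sum_l\beta_l^r\Big)^{\frac1r}\Big\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Let $Y_i=(\sum_{l\le i}\beta_l^2)^{1/2}+\sqrt k(\sum_{l\le i}\beta_l^r)^{1/r}$, with $Y_0=0$. Given $\lambda>0$, let $\tau$ be the largest $i\le m$ with $Y_i\le\lambda$. Since $\{\tau\ge l\}=\{Y_l\le\lambda\}\in\cF_{l-1}$, the functions $\one_{\{\tau\ge l\}}d_l$ are martingale differences. Each atom of $\cF_{l-1}$ consists of $k$ atoms of $\cF_l$ of equal measure, so $\|d_l\|_{\ell^r}\le\sqrt k\beta_l$. Apply \eqref{eq:BR} to each coordinate, sum in $j$, and use the triangle inequality in $\ell^{r/2}$. This gives
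\[
\int\Big\|\sum_{l\le\tau}d_l\Big\|_{\ell^r}^r\le C_r\int Y_\tau^r\le C_r\int\min(Y_m,\lambda)^r.
\]
It follows that
\[
\Big|\Big\{\Big\|\sum_ld_l\Big\|_{\ell^r}>\lambda\Big\}\Big|\le|\{Y_m>\lambda\}|+C_r\lambda^{-r}\int\min(Y_m,\lambda)^r.
\]
Integrate against $q\lambda^{q-1}\,d\lambda$ and use $q<r$.
\end{proof}

\section{Convolution operators on cyclic groups}

For $s\ge0$, let $\mu_s=\max(s,1-s)$ and define a norm on $\R^2$ by
\[
\varrho_s(u,v):=\max\big(|su-v|,\ \mu_s|u|,\ \mu_s|v|\big).
\]
The next result is the core of the paper. It provides operators whose norms are known, up to factors $N^{o(1)}$, at all exponents at once.

\begin{proposition}\label{prop:blocks}
For each $s\ge0$ there are convolution operators $U_N$ on finite cyclic groups, defined for all large integers $N$, such that
\begin{enumerate}
\item[$(a)$] $\|U_N\|_z\ge cN^{\varrho_s(z)}$ for all $z\in Q$, with an absolute constant $c>0$;
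\item[$(b)$] $\|U_N\|_\wk\le N^{\mu_s/2+o(1)}$ as $N\to\infty$;
\item[$(c)$] $\|U_N\|_z\le N^{\varrho_s(z)+o(1)}$ as $N\to\infty$, for each $z\in Q$.
\end{enumerate}
\end{proposition}

We first define $U=U_N$, in the form \eqref{eq:U}.

\medskip

\noindent\emph{Case $0\le s\le1$.} Choose an odd integer $m\in[N^s,3N^s]$ and a power of two $k\in(N^{1-s},2N^{1-s}]$, and take $L=m$. Since $k$ is even, $\chi(t)=k^{-1/2}e^{i\pi t^2/k}$ is well defined on $\Z_k$. Summing a geometric progression, we get
\begin{equation}\label{eq:gauss}
\sum_{t\in\Z_k}\chi(t)\overline{\chi(t+j)}=\one_{\{j=0\}},\qquad j\in\Z_k.
\end{equation}
Thus convolution with $\chi$ is unitary on $\ell^2(\Z_k)$, and in particular $|\sum_t\chi(t)|=1$. Set
\[
S_lf(a,h)=\sum_{t=0}^{k-1}\chi(t)f(a-l,\,h-tk^{l-1}).
\]
On $\cF_l$-measurable functions, $S_l$ translates $a$ by $l$ and convolves with $\chi$ in the digit $h_l$. Hence, for scalar $f$,
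\begin{equation}\label{eq:cond}
E_{l-1}|S_lD_lf|^2(a,h)=E_{l-1}|D_lf|^2(a-l,h).
\end{equation}
We have $\sigma=\sqrt k$, and $\|U\|_{L^2\to L^2}\le1$ by \eqref{eq:trivial}.

\medskip

\noindent\emph{Case $s>1$.} Take $k=2$, $m=N$, an odd integer $L\in[N^s,3N^s]$, and put $M=L/m$. For large $N$ there are a partition $\Z_L=A_1\cup\dots\cup A_m$ and signs $\epsilon(a)=\pm1$ such that, for every $l$ and every character $\xi$ of $\Z_L$,
\begin{equation}\label{eq:random}
\Big|\sum_{a\in A_l}\epsilon(a)\xi(a)\Big|\le6\sqrt{M\log L},\qquad
\Big|\sum_{a\in\Z_L}\Big(\one_{A_l}(a)-\frac1m\Big)\xi(a)\Big|\le6\sqrt{M\log L}.
\end{equation}
To see this, choose the class and the sign of each $a$ uniformly and independently. The real and imaginary parts in \eqref{eq:random} are at most $4L^2$ sums of independent centered variables, bounded by $1$ and with total variance at most $M$. By Bernstein's inequality, each exceeds $t\le M$ in modulus with probability at most $2e^{-t^2/(4M)}$. For large $N$ we may take $t=4\sqrt{M\log L}$, and the total probability of failure is at most $8L^{-2}<1$.

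Let $S_l$ be the convolution in the variable $a$ with
\[
\kappa_l=M^{-1/2}\,\epsilon\,\one_{A_l}.
\]
By \eqref{eq:random} with $\xi=1$, we have $|A_l|\le2M$ for large $N$, so $\sigma\le2\sqrt M$. By \eqref{eq:random} and \eqref{eq:trivial}, $\|U\|_{L^2\to L^2}\le6\sqrt{\log L}$.

\medskip

In both cases,
\begin{equation}\label{eq:param}
\|U\|_{L^2\to L^2}\le N^{o(1)},\qquad \sqrt L+\sigma\lesssim N^{\mu_s/2},\qquad \sup_{z\in Q}\|U\|_z\le2m\sigma\lesssim N^{(1+s)/2}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:blocks}, parts $(a)$ and $(b)$}
Suppose $s\le1$, and consider the $mk$ functions
\[
f_{l,j}(a,h)=\one_{\{a=0\}}\overline{\chi(j-h_l)},\qquad1\le l\le m,\quad j\in\Z_k.
\]
The digits are independent, so $D_if_{l,j}=0$ for $i\ne l$, while $D_l$ subtracts the mean in $h_l$. By \eqref{eq:gauss},
\[
Uf_{l,j}(a,h)=\one_{\{a=l\}}\Big(\one_{\{h_l=j\}}-\frac1k\Big).
\]
The family $(f_{l,j})$ has norm $(mk)^{1/r}k^{-1/2}$ in $L^q(\ell^r)$. At each point of $\mathbb G$ one of the $Uf_{l,j}$ is at least $\frac12$, and $|\mathbb G|=m$. Hence
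\[
\|U\|_z\ge\tfrac12m^{u-v}k^{-v}\ge cN^{su-v}.
\]

If $s>1$, take $f_l(a,h)=\one_{\{a=0\}}(-1)^{h_l}$, a family of norm $m^{1/r}$. The supports of the functions $Uf_l=\kappa_l(a)(-1)^{h_l}$ partition $\mathbb G$, so this family has norm $M^{-1/2}L^{1/q}$. Again $\|U\|_z\ge L^um^{-v}\ge cN^{su-v}$.

We now apply Proposition \ref{prop:rules}. Item $(ii)$ gives $\|U\|_z\ge cN^{|su-v|}$. Using this at $(u,0)$ and at $(u,u)$, we get $\|U\|_z\ge\|U\|_{(u,u)}\ge cN^{\mu_s|u|}$ from $(iii)$. Then $(iv)$ gives $\|U\|_z\ge cN^{\mu_s|v|}$. This proves $(a)$.

Part $(b)$ follows from Lemma \ref{lem:weak} with $r=2$, and \eqref{eq:param}. \qed

\subsection{Proof of Proposition \ref{prop:blocks}, part $(c)$}
Define
\[
\omega(z)=\limsup_{N\to\infty}\frac{\log\|U_N\|_z}{\log N},\qquad z\in Q.
\]
By part $(a)$ and \eqref{eq:param}, $0\le\omega\le\frac{1+s}2$ and $\omega(0)=0$. By Proposition \ref{prop:rules}, $\omega$ is even and convex, hence continuous on $Q$. Consider the following points of $\partial Q$:
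\[
\zeta_1=\big(\tfrac12,\tfrac12\big),\qquad
\zeta_2=\big(\tfrac12,\min(0,s-\tfrac12)\big),\qquad
\zeta_3=\big(\tfrac12,-\tfrac12\big),\qquad
\zeta_4=\big(\tfrac{s-1}{2s},-\tfrac12\big),
\]
the last one only if $s>\frac12$. On the right and lower sides of $Q$,
\[
\varrho_s\big(\tfrac12,v\big)=\max\big(\tfrac s2-v,\tfrac{\mu_s}2\big),\qquad
\varrho_s\big(u,-\tfrac12\big)=\max\big(su+\tfrac12,\tfrac{\mu_s}2\big).
\]
So $\varrho_s(\zeta_3)=\frac{1+s}2$ and $\varrho_s(\zeta_i)=\frac{\mu_s}2$ for $i=1,2,4$. Moreover, $\varrho_s$ is linear on each triangle formed by $0$ and two consecutive points among the $\pm\zeta_i$. It therefore suffices to prove
\begin{equation}\label{eq:vertices}
\liminf_{Q\ni z\to\zeta_i}\omega(z)\le\varrho_s(\zeta_i)\qquad\text{for each }i.
\end{equation}
Indeed, any $z\in Q$ equals $t\zeta+t'\zeta'$, with $\zeta,\zeta'$ consecutive, $t,t'\ge0$ and $t+t'<1$. Approximating $\zeta$ and $\zeta'$ from inside $Q$, and using the convexity and continuity of $\omega$, we get $\omega(z)\le t\varrho_s(\zeta)+t'\varrho_s(\zeta')=\varrho_s(z)$.

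For $\zeta_3$, \eqref{eq:vertices} follows from $\omega\le\frac{1+s}2$.

\medskip

\noindent\emph{The point $\zeta_1$.} Lemma \ref{lem:weak} with $r=2$ and \eqref{eq:param} give $\omega(u,u)=\omega(u,0)\le\mu_s/2$ for $0<u<\frac12$. This settles $\zeta_1$. By convexity and symmetry it also gives
\begin{equation}\label{eq:scalar}
\omega(u,u)=\omega(u,0)\le\mu_s|u|,\qquad|u|<\tfrac12.
\end{equation}

\noindent\emph{The point $\zeta_2$.} If $s\ge\frac12$ we use \eqref{eq:scalar}, and if $s=0$ then $\zeta_2=\zeta_3$. If $0<s<\frac12$, take $r=1/s$. By \eqref{eq:scalar},
\[
L^{1/r'}\|U\|_{L^r\to L^r}\le N^{s(1-s)+(1-s)(\frac12-s)+o(1)}=N^{\frac{1-s}2+o(1)}.
\]
Lemma \ref{lem:weak} now gives $\omega(u,s-\frac12)\le\mu_s/2$ for all $u\in(0,\frac12)$, as required.

\medskip

\noindent\emph{The point $\zeta_4$ when $\frac12<s\le1$.} Let $2<q<r<\infty$ and $f=(f_j):\mathbb G\to\ell^r$. Put $w=\max_l(E_l\|f\|_{\ell^r}^2)^{1/2}$, so that $\|w\|_{L^q}\lesssim\|f\|_{L^q(\ell^r)}$ by Doob's inequality. We apply Lemma \ref{lem:BR} to $d_l=S_lD_lf$. By \eqref{eq:cond}, the bound $E_{l-1}|D_lf_j|^2\le E_{l-1}|f_j|^2$, and Minkowski's inequality in $\ell^{r/2}$,
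\[
\beta_l(a,h)\le w(a-l,h).
\]
Thus $\|\beta_l\|_{L^q}\le\|w\|_{L^q}$. Since $2<q<r$,
\[
\Big\|\Big(\sum_l\beta_l^2\Big)^{\frac12}\Big\|_{L^q}\le m^{\frac12}\|w\|_{L^q},\qquad
\Big\|\Big(\sum_l\beta_l^r\Big)^{\frac1r}\Big\|_{L^q}\le m^{\frac1q}\|w\|_{L^q}.
\]
We obtain $\|U\|_z\lesssim m^{1/2}+m^{1/q}k^{1/2}$, that is,
\[
\omega(z)\le\max\Big(\frac s2,\ \frac sq+\frac{1-s}2\Big).
\]
Let $r\to\infty$, and let $\frac1q$ increase to $1-\frac1{2s}\in(0,\frac12]$. Then $z\to\zeta_4$ and the right side tends to $\frac s2=\frac{\mu_s}2$.

\medskip

\noindent\emph{The point $\zeta_4$ when $s>1$.} Let $\frac1q=1-\frac1{2s}$, so that $1<q<2$, and let $2\le r<\infty$. This time put $w=\max_l\|D_lf\|_{\ell^r}$. Again $\|w\|_{L^q}\lesssim\|f\|_{L^q(\ell^r)}$. As $k=2$, the modulus of the $l$-th difference of a scalar martingale is $\cF_{l-1}$-measurable. Hence, for $d_l=S_lD_lf$, we have $\beta_l=\|d_l\|_{\ell^r}\le|\kappa_l|*w$, the convolution being in $a$. Lemma \ref{lem:BR} gives
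\begin{equation}\label{eq:pos}
\|Uf\|_{L^q(\ell^r)}\lesssim\Big\|\Big(\sum_l(|\kappa_l|*w)^2\Big)^{\frac12}\Big\|_{L^q}.
\end{equation}
Write $|\kappa_l|=M^{-1/2}m^{-1}+\kappa_l'$, where $\kappa'_l=M^{-1/2}(\one_{A_l}-\frac1m)$. The constant term has $\ell^1(\Z_L)$ norm $\sqrt M$. It therefore contributes at most $\sqrt{mM}\|w\|_{L^q}\lesssim N^{s/2}\|w\|_{L^q}$ to \eqref{eq:pos}.

The map $g\mapsto(\kappa_l'*g)_l$ sends $\ell^1(\Z_L)$ to $\ell^1(\Z_L;\ell^2)$ with norm at most
\[
\sum_a\Big(\sum_l|\kappa_l'(a)|^2\Big)^{\frac12}\le LM^{-1/2}\lesssim N^{\frac{s+1}2}.
\]
By \eqref{eq:random}, it sends $\ell^2(\Z_L)$ to $\ell^2(\Z_L;\ell^2)$ with norm at most $6\sqrt{m\log L}$. We have $\frac1q=\theta+\frac{1-\theta}2$ with $\theta=1-\frac1s$. By interpolation, its norm from $\ell^q(\Z_L)$ to $\ell^q(\Z_L;\ell^2)$ is at most
\[
N^{\theta\frac{s+1}2+\frac{1-\theta}2+o(1)}=N^{\frac s2+o(1)}.
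\]
Applying this for each $h$ gives $\omega(z)\le\frac s2$. Letting $r\to\infty$ finishes the proof of \eqref{eq:vertices}. \qed

\section{Amalgam spaces and transference}

We now move these operators to $\R^n$, along the lines of the extension and restriction theorems of Jodeit \cite{Jod} and de Leeuw \cite{dL}. We need constants independent of the exponents, a pointwise small kernel, and a lower bound on amalgam spaces, so we give the details. We identify a kernel with its convolution operator. We shall use
\begin{equation}\label{eq:weaksum}
\Big\|\sum_ig_i\Big\|_{L^{1,\infty}}\le\Big(\sum_i\|g_i\|_{L^{1,\infty}}^{1/2}\Big)^2,
\end{equation}
which follows by dividing the level among the $g_i$ in proportion to $\|g_i\|_{L^{1,\infty}}^{1/2}$.

\begin{lemma}\label{lem:transfer}
Let $U$ be a convolution operator on $\Z_P$, let $d\ge1$ be an integer, and let $\varepsilon>0$. There is a Schwartz function $K$ on $\R^n$, with compactly supported Fourier transform, such that
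\begin{enumerate}
\item[$(a)$] $|K(x)|\le\varepsilon(1+|x|)^{-n}$;
\item[$(b)$] $\|K\|_\wk\le C\|U\|_\wk$ and $\|K\|_z\le C\|U\|_z$ for all $z\in Q$, with $C$ absolute;
\item[$(c)$] $\|U\|_{L^q(\ell^r_d)\to L^q(\ell^r_d)}\le2\|K\|_{W^q_r\to W^q_r}$ for all $z\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Uf(j)=\sum_{i\in\Z_P}\kappa(i)f(j-i)$ and regard $\kappa$ as a periodic function on $\Z$. Fix $\psi\in C_c^\infty(-\frac14,\frac14)$ with $\sum_{i\in\Z}\psi(\cdot-\frac i4)=1$. For $i=0,1,2,3$, set
\[
\kappa^i(j)=\kappa(j)\,\psi\Big(\frac jP-\frac i4\Big),\qquad j\in\Z.
\]
The periodization of $\kappa^i$ is $\kappa(j)\Psi_i(j/P)$, where the $\Psi_i$ are fixed smooth $1$-periodic functions with sum $1$. Expanding $\Psi_i$ in a Fourier series writes it as a sum of modulations of $\kappa$ with rapidly decreasing coefficients. Modulating a kernel changes none of the norms considered here. So the periodization has norms at most $C\|U\|_z$ and, by \eqref{eq:weaksum}, at most $C\|U\|_\wk$ on $\Z_P$.

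Tile $\Z$ by intervals $J$ of $\lceil P/2\rceil$ integers. On $J$, the function $\kappa^i*f$ depends only on the values of $f$ on an interval $J'$ of at most $P$ integers. It agrees there with the convolution on $\Z_P$ applied to the periodization of $f\one_{J'}$. The $J'$ overlap at most twice. Hence $\kappa^i$ satisfies the same bounds on $\Z$, up to a factor $2$. By Fubini's theorem, the finitely supported measure
\[
\nu=\sum_{i=0}^3\sum_{j\in\Z}\kappa^i(j)\,\delta_{je_1}
\]
on $\R^n$ satisfies $\|\nu\|_z\le C\|U\|_z$ and $\|\nu\|_\wk\le C\|U\|_\wk$.

Let $V\ge0$ be a $P$-periodic Fej\'er kernel with mean $1$. The numbers
\[
\pi_i=\frac1P\int_{-P/2}^{P/2}V(y)\,(1-|yd-i|)_+\,dy,\qquad i\in\Z,
\]
are nonnegative and have sum $1$. We take the degree of $V$ so large that $\pi_0\ge\frac56$. Let $\phi\ge0$ be a Schwartz function with integral $1$ whose Fourier transform $\int\phi(x)e^{-2\pi ix\cdot\xi}dx$ is supported in $\{|\xi|<1/P\}$. For an integer $j_0\ge1$, put
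\[
\Theta(x)=\frac1{j_0}\sum_{j=1}^{j_0}2^{-jn}\phi(2^{-j}x),\qquad\eta(x)=\Theta(x)V(x_1),\qquad K=\nu*\eta.
\]
Then $K$ is a Schwartz function with compactly supported Fourier transform. Since $\Theta(x)\le C_\phi\, j_0^{-1}(1+|x|)^{-n}$, and $\nu$, $V$, $\phi$ do not depend on $j_0$, part $(a)$ holds for $j_0$ large. By Poisson summation, for every bounded $P$-periodic function $g$ on $\R$,
\begin{equation}\label{eq:poisson}
\int_{\R^n}\Theta(x)g(x_1)\,dx=\frac1P\int_0^Pg.
\end{equation}
In particular $\|\eta\|_{L^1}=1$, and $(b)$ follows from $K*f=\nu*(\eta*f)$.

We turn to $(c)$. For a bounded $P$-periodic function $g$ of $x_1$, regarded also as a function on $\R^n$, write
\[
[g]=\Big(\sum_{j=0}^{P-1}\|g\|^q_{L^r(j,j+1)}\Big)^{\frac1q}.
\]
Translations increase $[g]$ by a factor of at most $2$. Moreover,
\begin{equation}\label{eq:periodic}
[K*g]\le\|K\|_{W^q_r\to W^q_r}[g].
\end{equation}
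To see this, apply $K$ to $g\one_{[0,bP)^n}$ and let the integer $b$ tend to infinity. As $K\in L^1$, the result is uniformly close to $K*g$ at points of the cube far from its boundary.

Given $f=(f_i)_{i=1}^d:\Z_P\to\CC^d$, let $f^\sharp(x)=d^{1/r}f_i(j)$ for $x_1\in[j+\frac{i-1}d,j+\frac id)$, $j\in\Z$. Then $[f^\sharp]=\|f\|_{L^q(\ell^r_d)}$ for the counting measure, and $\nu*f^\sharp=(Uf)^\sharp=:g$. Let $\mathsf E$ denote averaging in $x_1$ over the intervals $[\frac id,\frac{i+1}d)$, which does not increase $[\,\cdot\,]$. By \eqref{eq:poisson}, and because $g$ is constant on these intervals,
\[
\mathsf E(K*f^\sharp)=\mathsf E(\eta*g)=\sum_i\pi_i\,g\Big(\cdot-\frac id\Big).
\]
Hence $[K*f^\sharp]\ge(\pi_0-2(1-\pi_0))[g]\ge\frac12\|Uf\|_{L^q(\ell^r_d)}$. Together with \eqref{eq:periodic}, this proves $(c)$.
\end{proof}

\section{Operators with prescribed range}

Each operator of Proposition \ref{prop:blocks}, once normalized, excludes a half-plane of exponents. The following lemma selects countably many half-planes that produce a given convex set, including the prescribed part of its boundary.

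\begin{lemma}\label{lem:convex}
Let $R\subsetneq Q$ be a nonempty convex $F_\sigma$ set with $R=-R$. There are linear forms $\lambda_i$ on $\R^2$ and nonempty compact sets $C_i\subset Q$, $i\ge1$, with $\lambda_i>1$ on $C_i$, such that
\begin{enumerate}
\item[$(a)$] each $z\in R$ satisfies $|\lambda_i(z)|\le1$ for all but finitely many $i$;
\item[$(b)$] each $z\in Q\setminus R$ belongs to $C_i$ for infinitely many $i$.
\end{enumerate}
If $R$ is relatively closed in $Q$, we can arrange that $|\lambda_i|\le1$ on $R$ for all $i$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to obtain $(a)$ without the absolute value. Write $R$ as an increasing union of compact convex sets $R_j\ni0$. If $R$ has an interior point, then $\Gamma=\partial R$ is a closed convex curve around $0$. In that case let $\Gamma_0$ be the set of points of $\Gamma\cap Q$ that lie on no nondegenerate segment contained in $\Gamma$. Otherwise $R$ lies in a line, and we let $\Gamma_0=\emptyset$.

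The set $Z=Q\setminus(R\cup\Gamma_0)$ is $\sigma$-compact. Indeed, it is the union of the open set $Q\setminus\overline R$ and of the sets $(\ell\cap Q)\setminus R$, where $\ell$ runs over the countably many lines that contain a segment of $\Gamma$ (or is a line containing $R$). Each of the latter sets is a union of at most two intervals. Write $Z$ as an increasing union of compact sets $Z_j$. By separation and compactness, $Z_j$ is covered by finitely many closed discs $C\subset Q$, each with a form $\lambda$ such that $\lambda>1$ on $C$ and $\lambda\le1$ on $R_j$. We list these pairs $(\lambda,C)$ for all $j$. They satisfy $(a)$, and they satisfy $(b)$ for $z\in Z$. If $R$ is relatively closed, then $Z=Q\setminus R=Q\setminus\overline R$. We may then separate from $\overline R$ instead of $R_j$, and the proof is complete in this case.

It remains to cover $\Gamma_0\setminus R$. Let $\delta=\operatorname{dist}(0,\Gamma)>0$. For each $j\ge1$, the set $O_j=(\Gamma\cap Q)\setminus R_j$ is open in $\Gamma$. By a Whitney decomposition, we cover it by countably many closed arcs $C$, each in the interior of a closed arc $C'\subset O_j$ of diameter less than $\delta/j$, in such a way that each point lies in only finitely many $C'$. Discard the pairs for which $C'$ is a segment. The remaining arcs $C$ still cover $\Gamma_0\setminus R$.

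For a remaining arc $C'$, the chord joining its endpoints cuts $\overline R$ in two pieces, one of which is the convex hull of $C'$. This piece lies within distance less than $\delta/j$ of $\Gamma$, so it does not contain $0$. Let $\lambda$ be the linear form equal to $1$ on the chord. Then $\lambda>1$ on $C$. If $z\in R$ and $\lambda(z)>1$, then $\operatorname{dist}(z,\Gamma)<\delta/j$, and the ray from $0$ through $z$ meets $\Gamma$ in $C'$. For fixed $z\in R$ and $j$, the second condition allows only finitely many arcs. For large $j$ there are none: either $z$ is interior to $R$ and the first condition fails, or $z\in\Gamma\cap R_j$ and the second fails. Adding all these pairs $(\lambda,C)$ to our list, we obtain $(a)$ and $(b)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, part $(b)$}
If $R=Q$, a small multiple of a Gaussian will do. Otherwise, take $\lambda_i$ and $C_i$ from Lemma \ref{lem:convex}. For a nonzero form $\lambda(u,v)=\alpha u+\beta v$, define
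\[
\lambda^*(u,v)=\max\big(|\lambda(u,v)|,\,|\lambda(u,0)|,\,|\lambda(u,u)|,\,|\lambda(v,0)|,\,|\lambda(v,v)|\big).
\]
If $\alpha\beta<0$, then $\lambda^*=|\beta|\varrho_s$ with $s=-\alpha/\beta$. If $\alpha\beta\ge0$, then $\lambda^*=|\alpha+\beta|\varrho_0$. So $\lambda_i^*=\varrho_{s_i}/a_i$ for some $s_i\ge0$ and $a_i>0$. When $z\in R$, admissibility places all five points in the definition of $\lambda^*(z)$ in $R$. Therefore
\begin{equation}\label{eq:eventually}
\text{each $z\in R$ satisfies $\varrho_{s_i}(z)\le a_i$ for all but finitely many $i$.}
\end{equation}
On the other hand, $\varrho_{s_i}>a_i$ on $C_i$. Fix $b_i$ with $a_i<b_i<\min_{C_i}\varrho_{s_i}$, and consider the compact polygon
\[
\Pi_i=\{z\in(1-2^{-i})\overline Q:\ \varrho_{s_i}(z)\le a_i\}\subset Q.
\]
Let $U^{(i)}=N^{-b_i}U_N$, where $U_N$ is given by Proposition \ref{prop:blocks} with $s=s_i$. If $N=N_i$ is large enough, then
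\begin{equation}\label{eq:choice}
\|U^{(i)}\|_z\le2^{-i}\quad\text{on }\Pi_i,\qquad\|U^{(i)}\|_z>i\quad\text{on }C_i.
\end{equation}
Here the first bound holds at the vertices of $\Pi_i$ by part $(c)$ of that proposition, and then on all of $\Pi_i$ by logarithmic convexity. The second comes from part $(a)$.

The sets of $z$ for which the norm of $U^{(i)}$ on $L^q(\ell^r_d)$ exceeds $i$ are open, increase with $d$, and cover $C_i$. One of them, say for $d=d_i$, contains $C_i$. Let $K_i$ be given by Lemma \ref{lem:transfer} for $U^{(i)}$, $d_i$ and $\varepsilon=2^{-i}$. Choose $\rho_i\ge1$ with $\operatorname{supp}\widehat{K_i}\subset B(0,\rho_i)$, and points $\xi_i$ such that the balls $B(\xi_i,2\rho_i)$ are disjoint. Let $\widetilde K_i$ be the modulation of $K_i$ whose Fourier transform is $\widehat{K_i}(\cdot-\xi_i)$, and set
\[
K=\sum_{i\ge1}\widetilde K_i,\qquad Tf=K*f.
\]
The series converges uniformly, so $K$ is continuous and $|K(x)|\le(1+|x|)^{-n}$. Since $0\in\Pi_i$, we have $\|\widetilde K_i\|_{L^2\to L^2}\le C2^{-i}$. Thus $T$ is a multiplier.

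Let $z\in R$. By \eqref{eq:eventually}, $z\in\Pi_i$ for all large $i$, and then $\|\widetilde K_i\|_z\le C2^{-i}$ by \eqref{eq:choice}. The finitely many other kernels are integrable. Hence $\|T\|_z<\infty$, and by Theorem \ref{thm:equiv}, $T$ is bounded on $T^q_r$ and on $W^q_r$.

Let $z\in Q\setminus R$, and suppose that $T$ is bounded on $W^q_r$. By dilating and modulating a fixed Schwartz function, we find functions $\theta_i$ with the same $L^1$ norm such that $\widehat{\theta_i}$ equals $1$ on $B(\xi_i,\rho_i)$ and vanishes outside $B(\xi_i,2\rho_i)$. Then $\widetilde K_i*f=\theta_i*Tf$. Translations are uniformly bounded on $W^q_r$, so
\[
\sup_i\|K_i\|_{W^q_r\to W^q_r}=\sup_i\|\widetilde K_i\|_{W^q_r\to W^q_r}<\infty.
\]
But $z\in C_i$ for infinitely many $i$, and for these Lemma \ref{lem:transfer}$(c)$ gives $\|K_i\|_{W^q_r\to W^q_r}>i/2$. This is a contradiction. So $T$ is unbounded on $W^q_r$, and by Theorem \ref{thm:equiv} it is unbounded on $L^q(\R^n;\ell^r)$ and on $T^q_r$ as well. \qed

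\subsection{Proof of Theorem \ref{thm:main}, part $(c)$}
Again we may assume $R\ne Q$. By the last assertion of Lemma \ref{lem:convex}, we now have $\varrho_{s_i}\le a_i$ on $R$ for every $i$. Since $(u,u)\in R$ for all $|u|<\frac12$, it follows that $\mu_{s_i}/2\le a_i<b_i$. By Proposition \ref{prop:blocks}$(b)$, we can choose $N_i$ so that $\|U^{(i)}\|_\wk\le4^{-i}$ in addition to \eqref{eq:choice}. Then $\|\widetilde K_i\|_\wk\le C4^{-i}$ by Lemma \ref{lem:transfer}, and \eqref{eq:weaksum} shows that $T$ is of weak type $(1,1)$. \qed

\section{Concluding remarks}

The power of decay in Theorem \ref{thm:main} cannot be increased. A kernel bounded by $(1+|x|)^{-n-\varepsilon}$ is integrable, and so its range is all of $Q$.

Theorem \ref{thm:equiv} gives positive results without any weighted theory. For example, the directional Hilbert transforms satisfy \eqref{eq:vv} for all $1<q,r<\infty$, uniformly in the direction. By the method of rotations, the singular integral with kernel $\Omega(x/|x|)|x|^{-n}$ is therefore bounded on every $T^q_r$ as soon as $\Omega$ is odd and integrable on the sphere.

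Our examples also apply to mixed norms. If $T$ is as in Theorem \ref{thm:main}, then $T\otimes\mathrm{Id}$ is a multiplier on $\R^{n+1}$ that is bounded on $L^q(\R^n;L^r(\R))$ exactly when $z\in R$. In particular, the converse of the Herz--Rivi\`ere theorem fails on $L^2(\R^n;L^4(\R))$ for a multiplier bounded on every $L^p(\R^{n+1})$, $1<p<\infty$.

Translation invariance cannot be dropped from Theorem \ref{thm:equiv}. Consider a measure preserving involution of $\R^n$ that, for each $j$, exchanges a unit cube with a union of $j$ distant cubes of measure $1/j$. Composition with it is an isometry of every $L^q(\R^n;\ell^r)$. For $q\ne r$ it is unbounded on $W^q_r$, and hence on $T^q_r$, by the retraction of tent spaces onto slice-spaces described in \cite{AP}.

Two questions are left open. We do not know whether every multiplier of weak type $(1,1)$ satisfies \eqref{eq:vv} on the critical line $r=2q$: the example of Corollary \ref{co:weak} does, and our method gives no weak type bound for the examples that fail there. Nor do we know which ranges occur for multipliers that also commute with dilations.

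\end{document}
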